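\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bc}{\mathbf c}
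\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Quantum Spaces with Prescribed Quantum Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every second countable regular locally compact quantum group is the quantum automorphism group of a separable unital \(C^*\)-algebra with a faithful state. The symmetries are not asked to preserve any generators, filtration or Dirac operator, and the universal property holds among all quantum families of automorphisms. For compact quantum groups the algebra can be fixed in advance: every second countable one is the quantum automorphism group of a faithful state on the CAR algebra. We also show that every compact matrix quantum group is the group of linear quantum symmetries of a quantum space of one vector. This answers the inverse problem raised by Jung and Weber in their work on partition quantum spaces.
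\end{abstract}

\maketitle

\section{Introduction}

Every group is the full symmetry group of some space. Finite groups are automorphism groups of finite graphs \cite{Fr}, arbitrary groups are homeomorphism groups \cite{dG}, and second countable locally compact groups are isometry groups of proper metric spaces \cite{MS}. Quantum groups are defined by axioms \cite{Wo1,KV}, and the axioms do not tell us whether something similar holds for them. In \cite{JW}, S.~Jung and M.~Weber single this out as one of two fundamental problems on quantum symmetries: to find, for a given quantum group \(G\), a quantum space whose quantum symmetry group is exactly \(G\).

The basic notion of symmetry is due to Sh.~Wang \cite{Wa}. His quantum space is a unital \(C^*\)-algebra \(A\) with a state \(\phi\), and its \emph{quantum automorphism group} is the universal quantum group acting on \(A\) and preserving \(\phi\). This object exists if \(A\) is finite-dimensional and \(\phi\) is faithful. Without a state it does not exist even for \(M_2(\C)\). In infinite dimensions there are usually far too many symmetries; a trace, for instance, is preserved by all inner automorphisms. It has therefore become customary to admit only actions which preserve some given finite-dimensional subspaces of \(A\).

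Jung and Weber work with such a restriction. Their \emph{partition quantum spaces} are generated by \(d\) vectors of length \(N\), modelled on \(d\) columns of an easy quantum group, and actions are required to be linear in these vectors. They recover every easy quantum group for \(d=N\), and the free ones for \(d\le 2\). In this article we remove both the restriction on the quantum group and the restriction on the actions.

\begin{quest}\label{q:compact}
Is every compact quantum group the quantum automorphism group of some pair \((A,\phi)\) in the sense of Wang? Can one algebra \(A\) serve for all of them?
\end{quest}

Once no finite-dimensional subspaces have to be preserved, the symmetries need not form a compact quantum group.

\begin{quest}\label{q:lc}
Which locally compact quantum groups are quantum automorphism groups of pairs \((A,\phi)\)?
\end{quest}

Finally, the problem can be asked in the linear setting of \cite{JW}, where there is no state.

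\begin{quest}\label{q:vector}
Is every compact matrix quantum group the quantum symmetry group of a quantum space of vectors, and how many vectors are needed?
\end{quest}

Our approach to the first two questions starts from the observation that a single state can impose infinitely many conditions. If \(\phi\) is a mixture of inequivalent pure states with distinct weights, then every quantum symmetry of \(\phi\) preserves each of them. We construct actions of \(G\) with so many invariant pure states that only \(G\) preserves them all. For compact \(G\) these states determine the fixed point algebra, and Tannaka--Krein duality applies. For non-compact \(G\) we cannot average over \(G\). There we use an algebra of non-commutative functions of infinitely many variables, and we prove that every symmetry is linear in these variables.

We close with a word on earlier work. Quantum symmetry groups preserving a spectral triple or an orthogonal filtration were introduced by D.~Goswami \cite{Go} and by T.~Banica and A.~Skalski \cite{BaSk}. Frucht's theorem fails for quantum groups acting on classical graphs \cite{BM}. M.~Brannan, D.~Gromada, J.~Matsuda, A.~Skalski and M.~Wasilewski \cite{BGMSW} proved it for \emph{finite} quantum groups acting on quantum graphs. Together with \cite{JW}, this is the closest realization theorem known to us. In another direction, Y.~Ueda \cite{Ue} and S.~Vaes \cite{Va} showed that compact, respectively locally compact, quantum groups act strictly outerly on factors. We use Vaes's action on the Fock space and Ueda's idea of forming free products with trivial actions, although the resulting factors have many symmetries besides \(G\). Product type actions of compact quantum groups are studied in \cite{Iz}. For classical compact groups, the recovery of the group from its fixed point algebra and the role of invariant pure states go back to \cite{AHKT,BEK}. Quantum families of maps are taken from \cite{So,SS}.

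\section{Main results}

We use the term quantum automorphism group in a strong sense (Definition~\ref{def:qaut}). The universal property has to hold for all state-preserving quantum families satisfying the Podle\'s condition. These include all continuous state-preserving actions of compact and locally compact quantum groups.

The first theorem answers Question~\ref{q:compact} for second countable quantum groups.

\begin{thm*}[see Theorem~\ref{thm:compact} and Corollary~\ref{cor:dense}]
Every second countable compact quantum group \(G\) is the quantum automorphism group of a faithful state on the CAR algebra \(M_{2^\infty}\). For each \(G\), such states are weak\(^*\) dense in the state space.
\end{thm*}

The same holds for every infinite-dimensional UHF algebra and for the Cuntz algebras \(\mathcal O_n\), \(2\le n<\infty\). The quantum group need not be coamenable, of Kac type or a matrix quantum group.

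Our main result concerns Question~\ref{q:lc}. Recall that compact and discrete quantum groups, locally compact groups and their duals, and all Kac algebras are regular in the sense of \cite{BS}.

\begin{thm*}[see Theorem~\ref{thm:lc}]
Every second countable regular locally compact quantum group is the quantum automorphism group of a separable unital \(C^*\)-algebra with a faithful state.
\end{thm*}

We do not settle the non-regular case, see Section~\ref{sec:open}. As for Question~\ref{q:vector}, one vector is always enough.

\begin{thm*}[see Theorem~\ref{thm:vector}]
Let \(G\) be a compact matrix quantum group with a unitary fundamental matrix of size \(N\). There is a unital \(C^*\)-algebra with generators \(x_1,\dots,x_N\) such that the compact matrix quantum groups acting linearly on these generators are exactly the quantum subgroups of \(G\).
\end{thm*}

\section{Preliminaries}

Tensor products of \(C^*\)-algebras are minimal, and \(\vot\) is the tensor product of von Neumann algebras. We write \([\,\cdot\,]\) for the closed linear span, \(\M(\cdot)\) for multiplier algebras and \(\K(H)\) for the compact operators on \(H\). Inner products are linear in the first variable.

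\subsection{Quantum groups}

Let \(G\) be a locally compact quantum group \cite{KV,KV2}. It has a von Neumann algebra \(L^\infty(G)\) with comultiplication \(\Delta\) and predual \(L^1(G)\), a reduced \(C^*\)-algebra \(C_0(G)\), and a universal \(C^*\)-algebra \(C_0^u(G)\) with comultiplication \(\Delta^u\). We call \(G\) \emph{second countable} if \(L^1(G)\) is separable. For compact \(G\) this means that there are countably many irreducible representations. In that case \(C^u(G)\) is the enveloping \(C^*\)-algebra of the Hopf \(^*\)-algebra \(\mathcal O(G)\).

A \emph{representation} of \(G\) on \(H\) is a unitary \(X\in\M(\K(H)\ot C_0(G))\) with \((\id\ot\Delta)X=X_{12}X_{13}\). We put \(X_\omega=(\id\ot\omega)X\) for \(\omega\in L^1(G)\). The norm closure of these operators is a non-degenerate \(C^*\)-algebra, whose commutant consists of the intertwiners of \(X\). The tensor product of \(X\) and \(X'\) is \(X_{13}X'_{23}\).

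Let \(\Lambda\colon\mathfrak n\to L^2(G)\) be the GNS map of the right Haar weight. The right regular representation \(V\) is given by \(V_\omega\Lambda(a)=\Lambda((\id\ot\omega)\Delta(a))\). It satisfies
\begin{equation}\label{eq:pentagon}
V_{12}V_{13}V_{23}=V_{23}V_{12}.
\end{equation}
Thus the operator \(V\) intertwines the tensor square of the regular representation with a multiple of the regular representation. We write \(\K=\K(L^2(G))\). The left multiplicative unitary \(W\in\M(C_0(G)\ot\K)\) satisfies \(\Delta(x)=W^*(1\ot x)W\). We use the following results of Kustermans \cite{Ku}.
\begin{itemize}
\item[(K1)] \(W\) lifts to a unitary \(\WW\in\M(C_0^u(G)\ot\K)\). The formula \(\Delta'(x)=\WW^*(1\ot x)\WW\) defines a non-degenerate \(^*\)-homomorphism \(C_0(G)\to\M(C_0^u(G)\ot C_0(G))\), and \((\Delta'\ot\id)W=\WW_{13}W_{23}\).
\item[(K2)] Every representation \(X\) lifts to a unique unitary \(X^u\in\M(\K(H)\ot C_0^u(G))\) with \((\id\ot\Delta^u)X^u=X^u_{12}X^u_{13}\), and
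\[X^u_{12}X_{13}=\WW_{23}^*X_{13}\WW_{23}.\]
In particular, intertwiners of representations also intertwine their lifts.
\item[(K3)] The slices \((\mu\ot\id)V^u\), \(\mu\in B(L^2(G))_*\), are dense in \(C_0^u(G)\). If a unitary \(v\in\{V_\omega\}''\vot B(K)\) satisfies \(V_{12}v_{13}v_{23}=v_{23}V_{12}\), then \(v=(\id\ot\pi)V^u\) for a non-degenerate representation \(\pi\) of \(C_0^u(G)\) on \(K\).
\end{itemize}

\subsection{Regularity}

If \(G\) is regular, then by \cite[Section 3]{BS}
\begin{equation}\label{eq:regular}
[(C_0(G)\ot1)W(1\ot\K)]=C_0(G)\ot\K.
\end{equation}
Regularity is used only in the next lemma. The argument follows \cite[Section 5]{BSV}.

\begin{lem}\label{lem:continuity}
Let \(G\) be regular, let \(X\) be a representation on \(H\) and let \(x\in B(H)\). Put
\begin{equation}\label{eq:smear}
x(\omega)=(\id\ot\omega)\big(X(x\ot1)X^*\big),\qquad\omega\in L^1(G),
\end{equation}
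and let \(\mathcal E\) be the closed span of these operators. Then
\[[X^u(\mathcal E\ot1)X^{u*}(1\ot C_0^u(G))]=\mathcal E\ot C_0^u(G).\]
\end{lem}

\begin{proof}
Write \(C=C_0(G)\), \(C^u=C_0^u(G)\) and \(Z=[(C^u\ot1)\WW(1\ot\K)]\). By \eqref{eq:regular} and (K1),
\begin{align*}
[Z_{13}(1\ot C\ot1)]&=[(C^u\ot C\ot1)\WW_{13}W_{23}(1\ot1\ot\K)]\\
&=\big[(C^u\ot C\ot 1)(\Delta'\ot\id)\big((C\ot1)W(1\ot\K)\big)\big]=C^u\ot C\ot\K.
\end{align*}
Slicing the middle leg gives \(Z=C^u\ot\K\).

Put \(y=X(x\ot1)X^*\). By (K2) we have
\[X^u(x(\omega)\ot1)X^{u*}=(\id\ot\id\ot\omega)(\WW_{23}^*\,y_{13}\WW_{23})\]
for \(\omega\in B(L^2(G))_*\). In a closed span over all such \(\omega\), we may insert or delete \(\K\) at either end of the third leg. Since \(\WW(C^u\ot\K)=C^u\ot\K\), the space in question equals
\begin{align*}
\big[(\id\ot\id\ot\omega)&\big(\WW_{23}^*\,y_{13}(1\ot C^u\ot\K)\big)\big]\\
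&=\big[(\id\ot\id\ot\omega)\big((1\ot1\ot\K)\WW_{23}^*(1\ot C^u\ot1)y_{13}\big)\big]\\
&=\big[(\id\ot\id\ot\omega)\big(Z^*_{23}\,y_{13}\big)\big]=\mathcal E\ot C^u.\qedhere
\end{align*}
\end{proof}

\subsection{Quantum automorphism groups}

Let \(A\) be a unital \(C^*\)-algebra with a faithful state \(\phi\).

\begin{defn}\label{def:family}
A \emph{quantum family of automorphisms} of \((A,\phi)\) over a \(C^*\)-algebra \(D\), or briefly a \emph{quantum family}, is a unital \(^*\)-homomorphism \(\alpha\colon A\to\M(A\ot D)\) such that
\begin{itemize}
\item[(i)] \([\alpha(A)(1\ot D)]=A\ot D\) (the Podle\'s condition),
\item[(ii)] \((\phi\ot\id)\alpha(a)=\phi(a)1\) for all \(a\in A\).
\end{itemize}
\end{defn}

For \(D=\C\) these are the automorphisms of \(A\) preserving \(\phi\).

\begin{defn}\label{def:qaut}
A locally compact quantum group \(G\) is \emph{the quantum automorphism group} of \((A,\phi)\) if there is a quantum family \(\alpha^G\) over \(C_0^u(G)\) such that
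\begin{itemize}
\item[(i)] \((\alpha^G\ot\id)\alpha^G=(\id\ot\Delta^u)\alpha^G\),
\item[(ii)] for every quantum family \(\alpha\) over any \(D\) there is a unique non-degenerate \(^*\)-homomorphism \(\pi\colon C_0^u(G)\to\M(D)\) with \(\alpha=(\id\ot\pi)\alpha^G\).
\end{itemize}
\end{defn}

If \(\alpha\) is an action of a quantum group, then uniqueness, applied to the family \((\alpha\ot\id)\alpha\), shows that \(\pi\) respects the comultiplications. Hence \(G\) is unique up to isomorphism and has the universal property of \cite{Wa}.

\begin{notation}
Let \(\alpha\) be a quantum family. For a state \(\theta\) on \(D\) we put \(\alpha_\theta=(\id\ot\theta)\alpha\). This is a unital completely positive map \(A\to A\). We call \(f\in A^*\) \emph{invariant} if \(f\circ\alpha_\theta=f\) for all \(\theta\). The invariant functionals form a weak\(^*\) closed subspace. We call \(c\in A\) \emph{fixed} if \(\alpha(c)=c\ot1\). Each \(\alpha_\theta\) is a bimodule map over the fixed elements.

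Let \(A\) act on the GNS space \((H,\Omega)\) of \(\phi\). The formula
\begin{equation}\label{eq:implement}
U(a\Omega\ot d)=\alpha(a)(\Omega\ot d)
\end{equation}
defines a unitary on the Hilbert module \(H\ot D\): it is isometric by Definition~\ref{def:family}(ii) and has dense range by (i). We have \(\alpha(a)=U(a\ot1)U^*\). When convenient, we represent \(D\) faithfully and non-degenerately on a Hilbert space \(K\) and regard such operators as acting on \(H\ot K\).
\end{notation}

\section{Mixtures of pure states}

\begin{defn}\label{def:admissible}
A sequence \((\phi_n)_{n\ge1}\) of states on a unital \(C^*\)-algebra is \emph{admissible} if the \(\phi_n\) are pure, their GNS representations are pairwise inequivalent, and no non-zero positive element is annihilated by all \(\phi_n\). A \emph{mixture} of the sequence is a state
\[\phi=\sum_n\lambda_n\phi_n,\qquad\lambda_1>\lambda_2>\dots>0,\quad\sum_n\lambda_n=1.\]
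\end{defn}

A mixture is faithful. An ordinary automorphism preserving it permutes the \(\phi_n\) and respects the weights, so it preserves each \(\phi_n\). We show that the same conclusion holds for quantum families.

\begin{prop}\label{prop:mixture}
Let \(\phi\) be a mixture of an admissible sequence \((\phi_n)\) on \(A\), and let \(\mathcal F\subseteq A^*\) be the weak\(^*\) closed span of the \(\phi_n\). For every quantum family \(\alpha\) of \((A,\phi)\) the following holds.
\begin{itemize}
\item[(i)] Every \(f\in\mathcal F\) is invariant.
\item[(ii)] Every \(c\in A\) with \(\phi(c^*\,\cdot\,)\in\mathcal F\) is fixed.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let \((H_n,\Omega_n)\) be the GNS space of \(\phi_n\). The weak closure of \(A\) on \(H=\bigoplus_nH_n\) is \(Q=\prod_nB(H_n)\). Hence \(\Omega=\sum_n\lambda_n^{1/2}\Omega_n\) is cyclic, and \((H,\Omega)\) is the GNS space of \(\phi\). With \(U\) as in \eqref{eq:implement}, the formula \(\alpha(x)=U(x\ot1)U^*\) extends \(\alpha\) to a normal \(^*\)-homomorphism \(Q\to Q\vot B(K)\).

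Let \(e_n\in Q\) be the projection onto \(\C\Omega_n\), and let \(z_m\) be the central projection onto \(H_m\). Define \(p_{mn}\in B(K)\) by
\[\ip{p_{mn}\kappa}{\kappa}=\norm{\alpha(e_n)(\Omega_m\ot\kappa)}^2 .\]
Then \(p_{mn}\ge0\) and \(\sum_np_{mn}\le1\). Consider the isometry
\[R_n\colon K\to H\ot K,\qquad R_n\kappa=U(\Omega_n\ot\kappa)=\lambda_n^{-1/2}\alpha(e_n)(\Omega\ot\kappa).\]
Its range projection is \(\alpha(e_n)\), which commutes with \(z_m\ot1\). Therefore
\[q_{mn}:=R_n^*(z_m\ot1)R_n=\frac{\lambda_m}{\lambda_n}\,p_{mn}\]
is a projection, and \(\sum_mq_{mn}=1\). For \(m>n\) we have \(\norm{q_{mn}}<1\), so \(q_{mn}=0\).

We show \(q_{nn}=1\) by induction on \(n\). If \(p_{mm}=q_{mm}=1\) for all \(m<n\), then \(p_{mn}=0\) for all \(m<n\). Hence \(q_{mn}=0\) for all \(m\ne n\), and \(q_{nn}=1\).

Thus \(p_{mn}=\delta_{mn}1\). This means \(\alpha(e_n)(\Omega_m\ot\kappa)=\delta_{mn}\Omega_n\ot\kappa\), and so \(U(\Omega_n\ot\kappa)=\Omega_n\ot\kappa\). It follows that each \(\phi_n\), and hence each \(f\in\mathcal F\), is invariant.

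(ii) By (i) we have \((\phi\ot\id)\big((c^*\ot1)\alpha(c)\big)=\phi(c^*c)1\). For \(y=\alpha(c)-c\ot1\) this gives \((\phi\ot\id)(y^*y)=0\). As \(\phi\) is faithful, so is \(\phi\ot\id\), and \(y=0\).
\end{proof}

\section{The compact case}

\begin{notation}\label{not:compact}
Let \(G\) be a second countable compact quantum group. In this section we regard its finite-dimensional representations as matrices over \(\mathcal O(G)\). Let
\[A=B\ot F,\]
where \(B\) is a separable unital \(C^*\)-algebra with trivial centre and \(F\) is an infinite-dimensional UHF algebra. The CAR algebra is the case \(B=\C\), \(F=M_{2^\infty}\).

By grouping tensor factors we can write \(F=\bigotimes_{k\ge1}B(L_k)\), with the finite dimensions \(\dim L_k\) growing as fast as we like. Filling up with trivial representations, we choose inductively representations \(u_k\) on \(L_k\) such that, with \(w_k=u_1\ot\dots\ot u_k\),
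\begin{itemize}
\item[(a)] \(u_k\) has two orthonormal invariant vectors \(\eta_k,\eta_k'\),
\item[(b)] \(u_{k+1}\) contains \(w_k\) and its conjugate,
\item[(c)] every irreducible representation is contained in some \(u_k\).
\end{itemize}
By (a) and (c), every finite-dimensional representation is contained in \(w_k\) for large \(k\). Put \(L_{\le k}=L_1\ot\dots\ot L_k\) and \(F_k=B(L_{\le k})\). The formulas
\[\alpha^G(b\ot x)=b\ot w_k(x\ot1)w_k^*,\qquad b\in B,\ x\in F_k,\]
are compatible and define an action \(\alpha^G\colon A\to A\ot C^u(G)\) satisfying the Podle\'s condition.

Let \(h\) be the Haar state. Then \(E=(\id\ot h)\alpha^G\) is a conditional expectation onto the fixed point algebra \(A^G\), which is the closure of \(\bigcup_kB\ot\End(w_k)\). The reduced version of \(\alpha^G\) is isometric on each \(B\ot F_k\), and \(h\) is faithful on the reduced \(C^*\)-algebra. Hence \(E\) is faithful.
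\end{notation}

\begin{lem}\label{lem:states-compact}
There is an admissible sequence of \(\alpha^G\)-invariant states on \(A\) whose weak\(^*\) closed span contains every \(f\in A^*\) with \(f=f\circ E\).
\end{lem}

\begin{proof}
Let \((y_n)\) be a sequence of positive elements of \(\bigcup_kB\ot\End(w_k)\) which is dense in the positive cone of \(A^G\). Let \(I_1,I_2,\dots\) be disjoint infinite subsets of \(\N\).

Fix \(n\), and choose \(k\) with \(y_n\in B\ot\End(w_k)\). Decompose \(L_{\le k}=\bigoplus_\tau\Hom(\tau,w_k)\ot H_\tau\) over irreducible \(\tau\), so that \(\End(w_k)=\bigoplus_\tau B(\Hom(\tau,w_k))\). The norm of \(y_n\) is attained at a pure state of \(B\ot\End(w_k)\). So there are an irreducible representation of \(B\) on a space \(H'\), some \(\tau\), and a unit vector \(\zeta\in H'\ot\Hom(\tau,w_k)\) with \(\ip{y_n\zeta}{\zeta}=\norm{y_n}\). By (b) there is an invariant unit vector \(r\in H_\tau\ot L_{k+1}\). Then \(\zeta\ot r\in H'\ot L_{\le k+1}\) is invariant under \(1\ot w_{k+1}\), and it defines a pure state on \(B\ot F_{k+1}\).

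Let \(\phi_n\) be the tensor product of this state with vector states on the factors \(B(L_l)\), \(l>k+1\), using \(\eta_l'\) if \(l\in I_n\) and \(\eta_l\) otherwise. Then \(\phi_n\) is pure and \(\phi_n(y_n)=\norm{y_n}\). On each \(B\ot F_l\) with \(l>k\) it is given by an invariant vector, so it is \(\alpha^G\)-invariant.

As \(l\to\infty\) in \(I_n\), the projections \(\rk{\eta_l'}{\eta_l'}\in B(L_l)\) tend strongly to \(1\) in the GNS representation of \(\phi_n\). They tend to \(0\) in that of \(\phi_m\) for \(m\ne n\). Hence these representations are inequivalent.

By density, \(\sup_n\phi_n(y)=\norm y\) for all positive \(y\in A^G\). Since \(\phi_n=\phi_n\circ E\) and \(E\) is faithful, the sequence is admissible. If a self-adjoint \(y\in A^G\) is annihilated by all \(\phi_n\), then both elements \(\norm y1\pm y\) have norm \(\norm y\), so \(y=0\). Thus \(\bigcap_n\ker\phi_n=\ker E\), and the bipolar theorem finishes the proof.
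\end{proof}

\begin{lem}\label{lem:commutant}
If \(a\in A\) commutes with \(A^G\cap F_k'\), then \(a\in F_k\).
\end{lem}

\begin{proof}
The algebra \(A^G\cap F_k'\) contains \(B\) and all \(\End(u_{k+1}\ot\dots\ot u_l)\), \(l>k\). As \(B\) has trivial centre, \(a\in F\). After expanding \(a\) in matrix units of \(F_k\), we may assume \(a\in\bigotimes_{l>k}B(L_l)\), and we have to show that \(a\) is a scalar.

Given \(\epsilon>0\), choose \(L=L_{k+1}\ot\dots\ot L_l\) and \(a_0\in B(L)\) with \(\norm{a-a_0}\le\epsilon\). Let \(\eta\in L\) be an invariant unit vector. By (a) and (b) there is an isometric intertwiner \(T\colon L\to L_{l+1}\). Define an intertwiner \(s\) on \(L\ot L_{l+1}\) by
\[s(\xi\ot\xi')=\ip{\xi'}{\eta_{l+1}}\,\eta\ot T\xi.\]
Then \(s^*s=1\ot\rk{\eta_{l+1}}{\eta_{l+1}}\) and \(s^*a_0s=\ip{a_0\eta}{\eta}s^*s\), whereas \(s^*as=as^*s\). Hence
\[\norm{a_0-\ip{a_0\eta}{\eta}1}=\norm{a_0s^*s-s^*a_0s}\le2\epsilon.\qedhere\]
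\end{proof}

\begin{thm}\label{thm:compact}
Let \(G\) and \(A\) be as in Notation~\ref{not:compact}, and let \(\phi\) be any mixture of the sequence from Lemma~\ref{lem:states-compact}. Then \(G\) is the quantum automorphism group of \((A,\phi)\).
\end{thm}

\begin{proof}
The action \(\alpha^G\) preserves \(\phi\). Let \(\alpha\) be a quantum family over \(D\). For \(c\in A^G\) we have \(\phi(c^*a)=\phi(c^*E(a))\). By Lemma~\ref{lem:states-compact} and Proposition~\ref{prop:mixture}, \(\alpha\) fixes \(A^G\) pointwise. So \(\alpha_\theta(F_k)\) commutes with \(A^G\cap F_k'\) for every \(\theta\), and Lemma~\ref{lem:commutant} gives \(\alpha(F_k)\subseteq F_k\ot\M(D)\).

Choose matrix units \(e_{ij}\) of \(F_k\) such that \(e_{00}\) projects onto \(\eta_{\le k}=\eta_1\ot\dots\ot\eta_k\). Since \(e_{00}\) is fixed,
\[v_k=\sum_i\alpha(e_{i0})(e_{0i}\ot1)\]
is a unitary in \(F_k\ot\M(D)\). It implements \(\alpha\) on \(F_k\) and fixes \(\eta_{\le k}\ot1\), and these two properties determine it. It commutes with \(\End(w_k)\).

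As \((v_k)_{13}^*v_{k+1}\) commutes with \(F_k\), we have
\begin{equation}\label{eq:factor}
v_{k+1}=(v_k)_{13}\,y_{23}
\end{equation}
for a unitary \(y\in B(L_{k+1})\ot\M(D)\), which fixes \(\eta_{k+1}\ot1\). Hence \(\xi\mapsto\xi\ot\eta_{k+1}\) intertwines \(v_k\) with \(v_{k+1}\), and \(\xi\mapsto\eta_{\le k}\ot\xi\) intertwines \(y\) with \(v_{k+1}\).

By the first of these facts, every intertwiner from \(w_k\) to \(w_l\) intertwines \(v_k\) with \(v_l\). Restricting to subrepresentations, we obtain a unitary \(v_u\in B(H_u)\ot\M(D)\) for every finite-dimensional representation \(u\), compatibly with all intertwiners. By the second fact, \(y=v_{u_{k+1}}\). Any two representations \(u,u'\) are contained in \(w_k\) and \(u_{k+1}\), respectively, for large \(k\). So \eqref{eq:factor} yields
\[v_{u\ot u'}=(v_u)_{13}(v_{u'})_{23}.\]
Therefore the linear map \(\pi\colon\mathcal O(G)\to\M(D)\) defined by \((\id\ot\pi)u=v_u\) is a unital homomorphism. It preserves the involution, because \((\id\ot\pi)(u^*)=v_u^{-1}=v_u^*\). Its extension to \(C^u(G)\) satisfies \(\alpha=(\id\ot\pi)\alpha^G\).

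If also \(\alpha=(\id\ot\pi')\alpha^G\), then \((\id\ot\pi')w_k\) has the two properties determining \(v_k\). The coefficients of the \(w_k\) span \(\mathcal O(G)\), so \(\pi'=\pi\).
\end{proof}

\begin{cor}\label{cor:dense}
If \(B\) is simple, then the faithful states on \(A\) with quantum automorphism group \(G\) are weak\(^*\) dense in the state space.
\end{cor}

\begin{proof}
The algebra \(A\) is simple, unital and infinite-dimensional. By Glimm's lemma and Kadison's transitivity theorem \cite{Di}, the unitary conjugates of \(\phi_1\) are weak\(^*\) dense in the state space. Unitary conjugates of \(\phi\) have the same quantum automorphism group as \(\phi\). Finally, \(\norm{\phi-\phi_1}\le2(1-\lambda_1)\) can be made arbitrarily small.
\end{proof}

The Cuntz algebras are covered because \(\mathcal O_n\cong\mathcal O_n\ot M_{n^\infty}\), see \cite{Ro}.

\section{The locally compact case}

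In this section \(G\) is a second countable regular locally compact quantum group.

\subsection{A tower of free products}

We start from Vaes's action on a free Araki--Woods algebra \cite[Section 3]{Va}. Let \(\cH_0\) be the full Fock space over \(L^2(G)\), with vacuum \(\Omega\) and left creation operators \(\ell(\xi)\). Let \(X\) be the direct sum of all tensor powers of \(V\), acting on \(\cH_0\). The operators
\[s(a)=\ell(\Lambda(a))+\ell(\Lambda(a^*))^*,\qquad a\in\mathfrak n\cap\mathfrak n^*,\]
generate a von Neumann algebra \(N_0\) for which \(\Omega\) is cyclic and separating \cite{Sh}. In the notation \eqref{eq:smear} we have \(\ell(\xi)(\omega)=\ell(V_\omega\xi)\), and so \(s(a)(\omega)=s((\id\ot\omega)\Delta(a))\in N_0\).

Let \(\psi\) be the vacuum state. We define inductively the von Neumann algebraic free products
\[(N_{k+1},\psi)=(N_k\ot M_2(\C),\psi\ot\mathrm{tr})*(L\Z,\mathrm{tr}).\]
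The states \(\psi\) are faithful. We denote the GNS space of \(N_k\) by \(\cH_k\), and the Haar unitary generating the new copy of \(L\Z\) by \(g_k\in N_{k+1}\).

We extend \(X\) from \(\cH_k\) to \(\cH_{k+1}\) by letting \(G\) act trivially on \(L^2(M_2(\C))\) and \(\ell^2(\Z)\), and by tensor products on the summands of the free product Hilbert space. Recall that, for each of the two free factors, \(\cH_{k+1}\) is a tensor product with the GNS space of that factor as its first leg, and the factor acts on this leg \cite{VDN}. These identifications are equivalences of representations. Hence conjugation by \(X\) keeps its previous meaning on \(N_k\) and is trivial on \(M_2(\C)\) and \(L\Z\).

\begin{notation}
Let \(\cN=\bigcup_kN_k\), acting on the completion \(\cH\) of \(\bigcup_k\cH_k\). Let \(\cN^G\) be the set of \(c\in\cN\) such that \(c\ot1\) commutes with \(X\). The construction gives the following.
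\begin{itemize}
\item[(T1)] \(\Omega\) is invariant under \(X\) and separating for \(\cN\). For \(y\in N_k\) we have \(y(\omega)\in N_k\) and \(y(\omega)\Omega=X_\omega y\Omega\).
\item[(T2)] The \(g_k\) and all the copies of \(M_2(\C)\) lie in \(\cN^G\).
\item[(T3)] On \(\cH_k\), the representation \(X\) is a direct sum of trivial representations and copies of \(V\), by \eqref{eq:pentagon}. One copy of \(V\) is \(L^2(G)\subseteq\cH_0\).
\end{itemize}
\end{notation}

The next lemma shows that averages of powers of \(g_k\) imitate the projection onto \(\C\Omega\). We will use it once to produce pure states and once to prove linearity.

\begin{lem}\label{lem:shift}
Fix \(k\), and put \(C_k=C^*(N_k,g_k)\) and \(p_n=\frac1n\sum_{i=1}^ng_k^i\). There is a representation \(\rho_k\) of \(C_k\) on a closed subspace of \(\cH\) containing \(\cH_k\) with the following properties.
\begin{itemize}
\item[(i)] For \(y\in N_k\), the operator \(\rho_k(y)\) is the restriction of \(y\). For \(y\in C_k\) we have \(\ip{\rho_k(y)\Omega}{\Omega}=\lim_nn\,\psi(p_n^*yp_n)\).
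\item[(ii)] \(\rho_k(p_n)\) and \(\rho_k(p_n)^*\) converge strongly to \(\rk\Omega\Omega\).
\end{itemize}
Moreover,
\begin{itemize}
\item[(iii)] \(\limsup_n\norm{yp_n}\le\norm{y\Omega}\) for all \(y\in N_k\).
\end{itemize}
\end{lem}

\begin{proof}
Write \(g=g_k\) and \(\sigma=\operatorname{Ad}g\). The algebras \(\sigma^i(N_k)\), \(i\in\Z\), are free. Let \(P\) be the \(^*\)-algebra they generate. For \(b\in P\) we have \(\psi(\sigma(b))=\psi(b)\), and \(\psi(bg^r)=0\) for \(r\ne0\). Hence \(S(b\Omega)=\sigma(b)\Omega\) defines a unitary on \([P\Omega]\), and \(J_n(b\Omega)=\sqrt n\,bp_n\Omega\) defines an isometry \([P\Omega]\to\cH\). For \(n\ge|r|\) the same identities give
\[J_n^*\,bg^rJ_n=\Big(1-\frac{|r|}n\Big)bS^r.\]
The elements \(bg^r\) span a dense subalgebra of \(C_k\). So \(\rho_k(y)=\lim_nJ_n^*yJ_n\) exists for all \(y\in C_k\) and defines a representation with \(\rho_k(bg^r)=bS^r\). This proves (i).

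For \(b,b'\in P\) and large \(i\), the elements \(\sigma^i(b)\) and \(b'\) are free. Thus \(S^i\to\rk\Omega\Omega\) weakly, and (ii) follows from the mean ergodic theorem.

For (iii) put \(a=y^*y\). For each \(i\) we have \(\norm{g^{-i}p_n-p_n}\to0\). Hence, for every \(m\),
\[\limsup_n\norm{p_n^*ap_n}\le\Big\|\frac1m\sum_{i=1}^m\sigma^i(a)\Big\|\le\psi(a)+\frac{3\norm a}{\sqrt m}.\]
The last step is Voiculescu's inequality \(\norm{\sum_ia_i}\le\max_i\norm{a_i}+2(\sum_i\norm{a_i}^2)^{1/2}\) for free centred self-adjoint elements \cite{Vo}. Now let \(m\to\infty\).
\end{proof}

\subsection{Definition of the quantum space}

\begin{defn}\label{def:A}
Let \(\cT_k\) be the set of all pairs \(t=((x_j)_{j\ge1},(c_j)_{j\ge1})\) of finitely supported sequences of contractions in \(N_k\) with \(c_j\in\cN^G\). We call the elements of \(\cT=\bigcup_k\cT_k\) \emph{points}. Let \(A\) be the unital \(C^*\)-algebra of bounded functions \(\cT\to B(\cH)\) generated by
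\[\bx_j(\omega)\colon t\mapsto x_j(\omega)\quad\text{and}\quad\bc_j\colon t\mapsto c_j\qquad(j\ge1,\ \omega\in L^1(G)).\]
We write \(\ev_t(a)=a(t)\).
\end{defn}

The algebra \(A\) is separable, and \(a(t)\in N_k\) for \(t\in\cT_k\). Approximating by polynomials in the generators, we see that its elements depend little on far away coordinates:
\begin{itemize}
\item[(C)] For \(a\in A\) and \(\epsilon>0\) there is \(m\) such that \(\norm{a(t)-a(s)}\le\epsilon\) whenever the points \(t\) and \(s\) agree in all coordinates \(j\le m\).
\end{itemize}
Let \(\cS\) be the set of states on \(A\) of the form
\[a\mapsto\ip{a(t)b\Omega}{b\Omega},\qquad t\in\cT,\ b\in\cN^G,\ \norm{b\Omega}=1.\]

\begin{lem}\label{lem:action}
There is a unital \(^*\)-homomorphism \(\alpha^G\colon A\to\M(A\ot C_0^u(G))\) with
\[(\ev_t\ot\id)\alpha^G(a)=X^u(a(t)\ot1)X^{u*}\qquad(t\in\cT).\]
It satisfies the Podle\'s condition and Definition~\ref{def:qaut}\textup{(i)}, and it preserves every state in the weak\(^*\) closure of \(\cS\).
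\end{lem}

\begin{proof}
Let \(A\) act diagonally on \(\ell^2(\cT)\ot\cH\), and let \(\alpha^G\) be conjugation by \(1\ot X^u\). It fixes the \(\bc_j\), by (K2). Apply Lemma~\ref{lem:continuity} to the diagonal operator \(t\mapsto x_j\) and to its adjoint. We find that \(A\) is generated, as a Banach algebra, by closed subspaces \(\mathcal E\) satisfying
\[[\alpha^G(\mathcal E)(1\ot C_0^u(G))]=\mathcal E\ot C_0^u(G).\]
This property passes to closed spans of products and sums, so it holds for \(\mathcal E=A\). In particular \(\alpha^G(A)\subseteq\M(A\ot C_0^u(G))\).

Definition~\ref{def:qaut}(i) follows from \((\id\ot\Delta^u)X^u=X^u_{12}X^u_{13}\). The vectors \(b\Omega\), \(b\in\cN^G\), are invariant under \(X\) and hence under \(X^u\). So the states in \(\cS\), and their weak\(^*\) limits, are preserved.
\end{proof}

\begin{lem}\label{lem:states-lc}
There is an admissible sequence \((\phi_n)\) on \(A\) with the same weak\(^*\) closure as \(\cS\).
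\end{lem}

\begin{proof}
Choose states \(f_n\in\cS\), given by pairs \((t_n,b_n)\), such that every tail of \((f_n)\) is weak\(^*\) dense in \(\cS\). Choose \(k_n\) with \(t_n\in\cT_{k_n}\) and \(b_n\in N_{k_n}\). Choose \(1<l_1<l_2<\dots\) such that \(t_n\) vanishes in all coordinates \(j\ge l_n-1\). Let \(t_n'\) be the point obtained from \(t_n\) by setting
\[c_{l_n-1}=b_n/\norm{b_n},\qquad c_{l_n}=g_{k_n}.\]
Then \(a(t_n')\in C_{k_n}\) for all \(a\in A\).

Let \(\pi_n\) be the restriction of \(\rho_{k_n}\circ\ev_{t_n'}\) to the cyclic subspace of \(\Omega\). By Lemma~\ref{lem:shift}(ii), \(\pi_n(A)''\) contains the projection onto the cyclic vector \(\Omega\), so \(\pi_n\) is irreducible. Its space contains \(b_n\Omega\). Hence
\[\phi_n(a)=\ip{\pi_n(a)b_n\Omega}{b_n\Omega}\]
is a pure state with GNS representation \(\pi_n\). For \(m<n\) we have \(\pi_m(\bc_{l_n})=0\), whereas \(\pi_n(\bc_{l_n})\) is unitary. So the \(\pi_n\) are pairwise inequivalent.

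By Lemma~\ref{lem:shift}(i), \(\phi_n\) is the limit for \(m\to\infty\) of the states in \(\cS\) given by \((t_n',\sqrt m\,b_np_m)\). Conversely, by (C),
\[|\phi_n(a)-f_n(a)|\le\norm{a(t_n')-a(t_n)}\longrightarrow0\]
for each \(a\in A\). Thus the two closures coincide. Finally, if \(a\ge0\) is annihilated by all \(\phi_n\), then \(\psi(a(t))=0\) for all \(t\), and \(a=0\).
\end{proof}

\subsection{Quantum families are linear}

\begin{notation}
For the rest of the section, \(\phi\) is a mixture of the sequence from Lemma~\ref{lem:states-lc}, and \(\alpha\) is an arbitrary quantum family of \((A,\phi)\) over some \(D\). The letter \(\theta\) denotes a state on \(D\).
\end{notation}

We first show that \(\alpha\) acts on the values of the functions in \(A\). The use of direct sums is borrowed from Takesaki's duality theorem \cite{Ta}.

\begin{lem}\label{lem:natural}
The family \(\alpha\) preserves all states in \(\cS\) and fixes all \(\bc_j\). If \(a,a'\in A\) and \(t,s\in\cT\) satisfy \(a(t)=a'(s)\), then
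\[(\ev_t\ot\id)\alpha(a)=(\ev_s\ot\id)\alpha(a').\]
\end{lem}

\begin{proof}
The space \(\mathcal F\) of Proposition~\ref{prop:mixture} is the weak\(^*\) closed span of \(\cS\). By polarization it contains \(a\mapsto\ip{a(t)b\Omega}{b'\Omega}\) for all \(t\in\cT\) and \(b,b'\in\cN^G\). Hence it is stable under \(f\mapsto f(\bc_j^*\,\cdot\,)\), and so it contains \(\phi(\bc_j^*\,\cdot\,)\). The first assertion now follows from Proposition~\ref{prop:mixture}. With the Schwarz inequality for \(\alpha_\theta\), it gives
\begin{equation}\label{eq:schwarz}
\norm{\alpha_\theta(d)(r)\Omega}\le\norm{d(r)\Omega}\qquad(d\in A,\ r\in\cT).
\end{equation}

Choose \(k\) with \(t,s\in\cT_k\), and form the point \(t\ot e_{11}+s\ot e_{22}\) with coordinates in \(N_k\ot M_2(\C)\). For large \(l\), let \(r_l\) be obtained from it by setting \(c_l=1\ot e_{12}\). By (C), for all \(d\in A\),
\[d(r_l)\longrightarrow d(t)\ot e_{11}+d(s)\ot e_{22}.\]
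Put \(d_l=a\bc_l-\bc_la'\). Since \(\bc_l\) is fixed, \(\alpha_\theta(d_l)=\alpha_\theta(a)\bc_l-\bc_l\alpha_\theta(a')\). Therefore
\begin{align*}
d_l(r_l)&\longrightarrow\big(a(t)-a'(s)\big)\ot e_{12}=0,\\
\alpha_\theta(d_l)(r_l)&\longrightarrow\big(\alpha_\theta(a)(t)-\alpha_\theta(a')(s)\big)\ot e_{12}.
\end{align*}
By \eqref{eq:schwarz} the second limit annihilates \(\Omega\), so it is zero by (T1). As \(\theta\) was arbitrary, the claim follows.
\end{proof}

Put \(\cB_k=\bigcup_{t\in\cT_k}\ev_t(A)\) and \(\cB=\bigcup_k\cB_k\). These unions are directed, because the coordinates of two points can be listed in a single point. So \(\cB\) is a \(^*\)-algebra. It contains \(\cN^G\), and \(\cB_k\) contains \(y(\omega)\) for all \(y\in N_k\). By (T1), \(\cB_k\Omega\) is dense in \(\cH_k\).

By Lemma~\ref{lem:natural}, the formula
\[\beta(a(t))=(\ev_t\ot\id)\alpha(a)\]
defines a \(^*\)-homomorphism \(\beta\) from \(\cB\) to the adjointable operators on \(\cH\ot D\). It preserves \(\psi\) and fixes \(\cN^G\) pointwise. Its slices \(\beta_\theta=(\id\ot\theta)\beta\) map \(\cB_k\) into itself. As in \eqref{eq:implement},
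\[Y(b\Omega\ot d)=\beta(b)(\Omega\ot d)\]
defines a unitary on \(\cH\ot D\); its range is dense by the Podle\'s condition for \(\alpha\). It is the unique unitary which implements \(\beta\) and fixes \(\Omega\ot D\) pointwise. The slices \(Y_\theta=(\id\ot\theta)Y\) satisfy \(Y_\theta b\Omega=\beta_\theta(b)\Omega\), so they preserve \(\Omega^\perp\) and each \(\cH_k\).

The next lemma is the key step. It takes the place of the linearity which is assumed in \cite{JW}.

\begin{lem}\label{lem:linear}
Let \(L\subseteq\cH_k\) be a closed subspace which is orthogonal to \(\Omega\) and invariant under all \(X_\omega\). Then \(Y_\theta L\subseteq L\).
\end{lem}

\begin{proof}
Fix \(\omega\in L^1(G)\) and \(\epsilon>0\). Approximate \(\alpha_\theta(\bx_1(\omega))\in A\) within \(\epsilon\) by a polynomial in the generators. Then evaluate at the points with \(x_1=z\) and all other coordinates zero. We obtain \(\omega_1,\dots,\omega_r\in L^1(G)\) and a non-commutative \(^*\)-polynomial \(Q\) such that
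\begin{equation}\label{eq:poly}
\big\|\beta_\theta(z(\omega))-Q\big(z(\omega_1),\dots,z(\omega_r)\big)\big\|\le\epsilon\qquad\text{for all contractions }z\in\cN.
\end{equation}

Let \(y\in N_k\) with \(\norm{y\Omega}<1\), and put \(\xi=y\Omega\). By Lemma~\ref{lem:shift}(iii), \(z=yp_n\) is a contraction for large \(n\). Since \(p_n\in\cN^G\), we have
\[z(\omega_i)=y(\omega_i)p_n,\qquad\beta_\theta(z(\omega))=\beta_\theta(y(\omega))p_n,\]
and all these elements lie in \(C_k\). By Lemma~\ref{lem:shift}(ii), their images under \(\rho_k\) converge \(^*\)-strongly to \(\rk{X_{\omega_i}\xi}\Omega\) and \(\rk{Y_\theta X_\omega\xi}\Omega\), respectively. We apply \(\rho_k\) in \eqref{eq:poly}, evaluate at \(\Omega\) and let \(n\to\infty\). This gives
\[\Big\|Y_\theta X_\omega\xi-Q\big(\rk{X_{\omega_1}\xi}\Omega,\dots,\rk{X_{\omega_r}\xi}\Omega\big)\Omega\Big\|\le\epsilon.\]
The left side is continuous in \(\xi\), and \(Q\) does not depend on \(\xi\). So the inequality holds on the whole open unit ball of \(\cH_k\).

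If \(\xi\in L\), then the second vector lies in \(\C\Omega+L\). As \(\epsilon\) was arbitrary, \(Y_\theta X_\omega\xi\in\C\Omega+L\). This vector is orthogonal to \(\Omega\), so it lies in \(L\). The vectors \(X_\omega\xi\) with \(\xi\in L\) span a dense subspace of \(L\), which finishes the proof.
\end{proof}

\begin{cor}\label{cor:intertwine}
On \(\cH_k\ot D\), the operator \(Y\) commutes with every intertwiner \(T\in B(\cH_k)\) of \(X\).
\end{cor}

\begin{proof}
Since \(\beta\) fixes \(M_2(\C)\), the operator \(Y_\theta\) acts as \(Y_\theta\ot1\) on \(\cH_k\ot L^2(M_2(\C))\subseteq\cH_{k+1}\). Apply Lemma~\ref{lem:linear} to the graph
\[L=\{\xi\ot e_{12}+T\xi\ot e_{21}:\xi\in\cH_k\}\subseteq\cH_{k+1}.\]
It gives \(Y_\theta T\xi=TY_\theta\xi\) for all \(\xi\in\cH_k\) and all \(\theta\).
\end{proof}

\subsection{The quantum automorphism group}

\begin{thm}\label{thm:lc}
Let \(G\) be a second countable regular locally compact quantum group, let \(A\) be the \(C^*\)-algebra of Definition~\ref{def:A}, and let \(\phi\) be a mixture of the sequence from Lemma~\ref{lem:states-lc}. Then \(G\) is the quantum automorphism group of \((A,\phi)\).
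\end{thm}

\begin{proof}
By Lemmata~\ref{lem:action} and~\ref{lem:states-lc}, \(\alpha^G\) is a quantum family satisfying Definition~\ref{def:qaut}(i). Let \(\alpha\), \(\beta\) and \(Y\) be as above. By Corollary~\ref{cor:intertwine}, \(Y\) commutes with the projection onto \(L^2(G)\subseteq\cH_0\). Its restriction \(v\) to \(L^2(G)\ot D\) is therefore unitary. By the same corollary, \(v\in\{V_\omega\}''\vot B(K)\).

\emph{Step 1: \(Y\) respects tensor products.} Put \(\cH_0^\circ=\cH_0\ominus\C\Omega\). We identify \(\cH_0^\circ\ot\cH_0^\circ\) with a subspace of \(\cH_1\) via \(y\Omega\ot y'\Omega\mapsto yg_0y'\Omega\), for centred \(y,y'\in N_0\). On this subspace \(X\) is the tensor product representation. For centred \(y,y'\in\cB_0\) and \(\kappa\in K\) we have, since \(g_0\) is fixed,
\[Y(yg_0y'\Omega\ot\kappa)=\beta(y)(g_0\ot1)Y(y'\Omega\ot\kappa).\]
Here \(Y(y'\Omega\ot\kappa)\in\cH_0^\circ\ot K\). Each slice \(\beta_\theta(y)\) is a centred element of \(N_0\), so for \(\eta\in\cH_0^\circ\) the vector \(\beta_\theta(y)g_0\eta\) is identified with \(Y_\theta y\Omega\ot\eta\). Hence \(\beta(y)(g_0\eta\ot\kappa')=Y_{13}(y\Omega\ot\eta\ot\kappa')\) for all \(\kappa'\in K\). It follows that \(Y\) acts on \(\cH_0^\circ\ot\cH_0^\circ\ot K\) as \(Y_{13}Y_{23}\). In particular it acts on \(L^2(G)\ot L^2(G)\ot K\) as \(v_{13}v_{23}\).

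\emph{Step 2: the homomorphism \(\pi\).} For \(\eta\in L^2(G)\), the operator
\[(\langle\eta|\ot1)V\colon L^2(G)\ot L^2(G)\to L^2(G)\]
is an intertwiner between two subrepresentations of \(\cH_1\), by \eqref{eq:pentagon}. By Corollary~\ref{cor:intertwine} and Step~1, it intertwines \(v_{13}v_{23}\) with \(v\). As \(\eta\) is arbitrary,
\[V_{12}v_{13}v_{23}=v_{23}V_{12}.\]
By (K3), \(v=(\id\ot\pi)V^u\) for a representation \(\pi\) of \(C_0^u(G)\) on \(K\). Since \(v\) is a unitary on the Hilbert module \(L^2(G)\ot D\), its slices \((\mu\ot\id)v\) lie in \(\M(D)\), and \([(\mu\ot\id)(v)D:\mu\in B(L^2(G))_*]=D\). Hence \(\pi\) is a non-degenerate \(^*\)-homomorphism into \(\M(D)\).

\emph{Step 3: factorization.} Put \(Y'=(\id\ot\pi)X^u\). Both \(Y\) and \(Y'\) commute with the intertwiners on each \(\cH_k\), and they agree on \((\C\Omega\oplus L^2(G))\ot D\). By (T3) they are equal. So for all \(a\in A\) and \(t\in\cT\),
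\[(\ev_t\ot\id)\alpha(a)=Y(a(t)\ot1)Y^*=(\ev_t\ot\pi)\alpha^G(a).\]
The representation \(\bigoplus_t\ev_t\) is faithful, and therefore \(\alpha=(\id\ot\pi)\alpha^G\).

If also \(\alpha=(\id\ot\pi')\alpha^G\), then \((\id\ot\pi')X^u\) implements \(\beta\) and fixes \(\Omega\ot D\), so it equals \(Y\). Thus \((\id\ot\pi')V^u=v\), and \(\pi'=\pi\) by (K3).
\end{proof}

\begin{rem}
Taking \(D=\C\), we see that the automorphisms of \((A,\phi)\) correspond to the characters of \(C_0^u(G)\). If \(G\) is a locally compact group, then it is the full automorphism group of \((A,\phi)\), and every quantum family factors through a commutative algebra. If \(G\) is the dual of a countable perfect group, then the identity is the only automorphism. By Theorem~\ref{thm:compact}, the latter already happens on the CAR algebra.
\end{rem}

\section{The case of one vector}

We return to the setting of \cite{JW}. Let \(A\) be generated, as a unital \(C^*\)-algebra, by \(x_1,\dots,x_N\). Let \(G'\) be a compact matrix quantum group with fundamental matrix \(v=(v_{ij})\) of size \(N\), not assumed to be unitary. We say that \(G'\) \emph{acts linearly} if
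\[x_j\mapsto\sum_ix_i\ot v_{ij}\]
extends to a unital \(^*\)-homomorphism \(\alpha\colon A\to A\ot C(G')\). Up to a flip of the tensor factors, this is a right matrix-vector action in the sense of \cite{JW}.

\begin{thm}\label{thm:vector}
Let \(G\) be a compact matrix quantum group with unitary fundamental matrix \(u\) of size \(N\). There is a unital \(C^*\)-algebra with generators \(x_1,\dots,x_N\) on which \(G'\) acts linearly if and only if \(u_{ij}\mapsto v_{ij}\) defines a \(^*\)-homomorphism \(C^u(G)\to C(G')\).
\end{thm}

\begin{proof}
Write \(u^{(1)}=u\) and \(u^{(*)}=(u_{ij}^*)\), the latter acting on \(\C^N\) with an inner product that makes it unitary. Let \(e_1,\dots,e_N\) be the standard basis. For a word \(\epsilon\in\{1,*\}^k\), an invariant functional on \(u^{(\epsilon_1)}\ot\dots\ot u^{(\epsilon_k)}\) is given by numbers \(f(j)=f(e_{j_1}\ot\dots\ot e_{j_k})\) with
\begin{equation}\label{eq:TK}
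\sum_if(i)\,u_{i_1j_1}^{\epsilon_1}\cdots u_{i_kj_k}^{\epsilon_k}=f(j)1.
\end{equation}
By Tannaka--Krein duality \cite{Wo2} and Frobenius reciprocity, the homomorphism \(u_{ij}\mapsto v_{ij}\) exists as soon as \(v\) is unitary and satisfies all the relations \eqref{eq:TK}.

Call operators \(y_1,\dots,y_N\) on the space of a representation \(w\) \emph{covariant} if \(w(y_j\ot1)w^*=\sum_iy_i\ot u_{ij}\). Our vector \(x\) will be a direct sum of covariant tuples, so that \(G\) and its quantum subgroups act linearly.

\emph{Step 1: a tuple for each \(f\).} Let \(f\) be as above, with \(k\ge1\). For \(1\le r\le k\), let \(K_r\) be the space of \(u^{(\epsilon_{r+1})}\ot\dots\ot u^{(\epsilon_k)}\), so that \(K_k=\C\Omega\). We arrange these spaces in a cycle by means of the operators
\begin{align*}
a_j^{(r)}&\colon K_r\to K_{r-1},\quad\xi\mapsto e_j\ot\xi\qquad(2\le r\le k),\\
a_j^{(1)}&\colon K_1\to K_k,\quad\xi\mapsto f(e_j\ot\xi)\Omega.
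\end{align*}
We attach two further spaces \(\C^N\) and \(\C^N\ot\C^N\), carrying \(u\) and \(u\ot u\). Let \(b_j\) send \(\Omega\) to \(e_j\in\C^N\), send \(e_i\in\C^N\) to \(R\,e_j\ot e_i\), and vanish on the other summands. Here \(R>0\). On the direct sum of all these spaces, the tuple
\[y_j=b_j+\sum_{r=1}^k\big(a_j^{(r)}\big)^{\epsilon_r}\]
is covariant.

The operator \(\sum_jy_jy_j^*\) equals \(R^2\) on \(\C^N\ot\C^N\) and does not depend on \(R\) on the orthogonal complement. We take \(R\) so large that the projection \(p\) onto \(\C^N\ot\C^N\) is its spectral projection for \(R^2\). Note that
\begin{equation}\label{eq:vacuum}
y_i^*y_j^*\,p\,y_{j'}y_{i'}=R^2\delta_{ii'}\delta_{jj'}\rk\Omega\Omega.
\end{equation}

Put \(m_f(j)=\ip{y_{j_1}^{\epsilon_1}\cdots y_{j_k}^{\epsilon_k}\Omega}{\Omega}\). This is a sum over closed walks of length \(k\) in a cycle of length \(k\) with a path attached. Replacing \(f\) by \(\zeta f\), \(|\zeta|=1\), multiplies the contribution of a walk by \(\zeta^n\), where \(n\in\{-1,0,1\}\) is its winding number. The only walk with \(n=1\) contributes \(f(j)\). Hence
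\begin{equation}\label{eq:fourier}
f=\frac13\sum_{\zeta^3=1}\bar\zeta\,m_{\zeta f}.
\end{equation}

\emph{Step 2: the vector \(x\).} For every word choose a basis of the invariant functionals. Enumerate the tuples belonging to \(\zeta f\), where \(f\) runs through these bases and \(\zeta^3=1\). Put the covariant tuple \(\rk{e_j}\Omega\) on \(\C\Omega\oplus\C^N\) at the beginning of the list. Rescale each later tuple by a positive constant so that \(\norm{\sum_jy_jy_j^*}\) is less than half of every non-zero eigenvalue of the corresponding operators for the earlier tuples.

Let \(x\) be the direct sum of these tuples, and put \(z=\sum_jx_jx_j^*\). Each of the projections \(p\) is then a continuous function of \(z\). Moreover, for all operators \(d_i\),
\begin{equation}\label{eq:column}
\Big\|\sum_ix_i\ot d_i\Big\|=\Big\|\sum_id_i^*d_i\Big\|^{1/2}.
\end{equation}
Here \(\le\) follows from \(z\le1\), and \(\ge\) from the first summand.

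\emph{Step 3: maximality.} Let \(G'\) act linearly by \(\alpha\). By \eqref{eq:column}, the element \(\sum_jx_j\ot e_{1j}\in M_N(A)\) has norm \(1\), and its image under \(\alpha\) has norm \(\norm v\). So \(v^*v\le1\). Let \(h\) be the Haar state of \(G'\), and put \(\Phi(T)=(\id\ot h)(v^*(T\ot1)v)\) for \(T\in M_N(\C)\). This map is positive, faithful and idempotent, and \(v^*(\Phi(T)\ot1)v=\Phi(T)\ot1\). From \(\Phi(1)\le1\) and \(\Phi(1-\Phi(1))=0\) we get \(\Phi(1)=1\). Thus the invertible matrix \(v\) is unitary.

It follows that \(\alpha\) fixes \(z\), and hence every \(p\). By \eqref{eq:vacuum} and unitarity of \(v\), it fixes the projection \(e=\rk\Omega\Omega\in A\) of each tuple from Step~1. Up to a non-zero constant independent of \(j\), we have
\[e\,x_{j_1}^{\epsilon_1}\cdots x_{j_k}^{\epsilon_k}\,e=m_{\zeta f}(j)\,e.\]
Applying \(\alpha\) shows that \(v\) satisfies \eqref{eq:TK} with \(m_{\zeta f}\) in place of \(f\). By \eqref{eq:fourier}, \(v\) satisfies \eqref{eq:TK} for \(f\).
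\end{proof}

\begin{rem}
The definition of a quantum symmetry group in \cite{JW} asks for a left matrix-vector action as well. If \(u_{ij}\mapsto u_{ji}\) defines an automorphism of \(C^u(G)\), as it does for every easy quantum group, then composing with this automorphism provides the left action. So every easy quantum group is the quantum symmetry group of a quantum space of one vector in the exact sense of \cite{JW}. This space is in general not the partition quantum space of \(G\), and we make no claim about the minimal number of vectors for the latter.
\end{rem}

\section{Open questions and further remarks}\label{sec:open}

\begin{quest}
Can a non-regular locally compact quantum group be the quantum automorphism group of a pair \((A,\phi)\)?
\end{quest}

This cannot happen if the representation \(U\) from \eqref{eq:implement} contains \(V\). In that case the adjoint of the Podle\'s condition gives \([(1\ot C_0(G))V(\K\ot1)]=\K\ot C_0(G)\), which forces regularity. A negative answer in general would turn Theorem~\ref{thm:lc} into a characterization of regularity.

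\begin{quest}
Which \(C^*\)-algebras carry states with every second countable compact quantum automorphism group? Is there a single algebra which works for all quantum groups in Theorem~\ref{thm:lc}?
\end{quest}

The Jiang--Su algebra and the irrational rotation algebras are natural test cases which Theorem~\ref{thm:compact} does not cover. Proposition~\ref{prop:mixture} applies to them, so the difficulty lies in constructing suitable actions.

\begin{quest}
Is every second countable compact quantum group universal among the compact quantum groups acting on some factor and preserving a given faithful normal state?
\end{quest}

Here the restriction to compact quantum groups is natural, since the modular group always preserves the state. Our method does not apply to this question. The mixtures we use are faithful on \(A\) but not on its weak closure, and Lemmata~\ref{lem:commutant}, \ref{lem:natural} and~\ref{lem:linear} depend on approximation in norm.

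\end{document}
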